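# Hariya's invariance of Brownian motion by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya proved that Wiener measure is invariant under an anticipative path transformation built from the exponential functional $\int_0^s e^{2B_r}dr$. His proofs rest on the conditional law in the Matsumoto–Yor version of Pitman's $2M-X$ theorem. We give a short proof from first principles. It uses integration by parts for one Gaussian variable, the definition of the Itô integral, and Itô's formula for $e^{2B}$.

## 1. Introduction

Fix $t>0$. Let $B=(B_s)_{0\le s\le t}$ be a standard Brownian motion, and let $\mathcal C=C([0,t];\mathbb R)$ with the supremum norm. For $\phi\in\mathcal C$ and $0\le s\le t$, put

$$
A_s(\phi)=\int_0^s e^{2\phi_r}\,dr,\qquad
\mathcal T(\phi)(s)=\phi_s-\log\Big\{1+\frac{A_s(\phi)}{A_t(\phi)}\big(e^{2\phi_t}-1\big)\Big\},
$$

and $Z_s(\phi)=e^{-\phi_s}A_s(\phi)$. We usually omit the argument of a functional. In probabilistic statements the argument is $B$.

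**Theorem** (Hariya [1, Theorem 1.1]). *The process $\mathcal T(B)$ is a standard Brownian motion on $[0,t]$. More precisely,*

$$
(\mathcal T(B),B)\overset{d}{=}(B,\mathcal T(B)).
$$

### Previous proofs

The proofs of this theorem that I know all depend on the following result of Matsumoto and Yor [4, Proposition 1.7].

> **(MY)** Given $(Z_s)_{s\le t}$, the variable $B_t$ has density proportional to $\exp(-\cosh x/Z_t)$.

- The first proof in [1] passes to Brownian bridges in an anticipative Girsanov formula [2, Theorem 1.2]. That formula is deduced in [2] from (MY).
- The second proof in [1] is the shortest. It reconstructs the path from $Z$ and $B_t$, and then quotes (MY).
- A later proof [3, Example 4.4] specializes a general change-of-variables formula, again deduced from (MY).

Thus the probabilistic work lies in (MY). Matsumoto and Yor obtained it as part of their theorem that $Z$ is a diffusion intertwined with $B$, using time inversion and identities of Dufresne type [4, 5]. Later approaches to their theorem use Markov intertwinings [7], or exactly solvable discrete models followed by a scaling limit [8, 9].

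Closely related identities come from a nonlinear change-of-variables formula for Brownian bridges [10], and from the scaling limit of a discrete periodic Pitman transform [11].

### What is new

The theorem is Hariya's. The contribution here is the proof, which to my knowledge is new. We differentiate once, in the adapted direction $s\mapsto A_s$. This moves the endpoint $B_t$ but not the process $Z$. Gaussian integration by parts then gives a first-order identity in the endpoint, and the theorem follows because $\cosh$ is even.

The complete proof is in Section 2 and quotes no result about exponential functionals. It needs no Markov property of $Z$, time change, special function, discrete model, bridge or change of measure. In particular it does not use (MY). Section 3 shows that (MY) follows from the same computation in a few more lines.

### Sources of the ideas

The reduction to a symmetry of the endpoint (Step 1) is the idea of Hariya's second proof; see also [3, Lemma 2.3]. The lemma below is the standard integration by parts formula for adapted directions [12], [13, §1.3], and we include its proof.

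Up to sign, the direction $A$ generates the maps $\phi\mapsto\phi-\log(1+\alpha A(\phi))$ of Donati-Martin, Matsumoto and Yor, who noted that these maps preserve $Z$ [6]. Links between such transformations and the anticipative change-of-measure theory of Malliavin calculus are discussed in [6] and [2, §6]. We do not need that theory.

Step 3 is the usual solution of a Stein equation. See [14] for Stein characterizations of the generalized inverse Gaussian laws.

## 2. The proof

Call $G:\mathcal C\to\mathbb R$ *regular* if it is continuously Fréchet differentiable with bounded derivative. That is, for some constant $K$, the derivative $D_hG(\phi)=\frac{d}{d\varepsilon}G(\phi+\varepsilon h)|_{\varepsilon=0}$ satisfies $|D_hG(\phi)|\le K\|h\|_\infty$ for all $\phi,h\in\mathcal C$.

**Lemma.** *Let $G$ be bounded and regular. Let $u$ be progressively measurable for the filtration of $B$, with $\mathbb E\int_0^t u_s^2\,ds<\infty$, and put $U_s=\int_0^s u_r\,dr$. Then*

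$$
\mathbb E\big[D_UG(B)\big]=\mathbb E\Big[G(B)\int_0^t u_s\,dB_s\Big].
$$

*Proof.* Both sides are linear in $u$. They are continuous in $L^2(ds\otimes d\mathbb P)$ by the Cauchy–Schwarz inequality and the Itô isometry. Since simple processes are dense, we may assume $u=\xi\mathbf 1_{(a,b]}$, where $\xi$ is a bounded measurable function of $(B_r)_{r\le a}$.

Put $h_s=\int_0^s\mathbf 1_{(a,b]}(r)\,dr$ and $N=(B_b-B_a)/(b-a)$. The process $B'=B-Nh$ and the variable $N$ are jointly Gaussian and uncorrelated, hence independent. Also $B'=B$ on $[0,a]$, so $\xi$ is a function of $B'$. Condition on $B'$ and apply the one-dimensional Gaussian identity

$$
\mathbb E[\psi'(N)]=(b-a)\,\mathbb E[N\psi(N)]
$$

to $\psi(y)=\xi\,G(B'+yh)$. This gives $\mathbb E[\xi D_hG(B)]=\mathbb E[G(B)\,\xi\,(B_b-B_a)]$, as required. ∎

### Step 1. The transformation flips one coordinate

For $0<s<t$ let $\Delta_s=1/A_s-1/A_t>0$. Since $e^{-\phi_t}/Z_t=1/A_t$ and $e^{\phi_t}/Z_t=e^{2\phi_t}/A_t$, the definitions give

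$$
e^{-\phi_s}=Z_s\Big(\Delta_s+\frac{e^{-\phi_t}}{Z_t}\Big),\qquad
e^{-\mathcal T(\phi)(s)}=Z_s\Big(\Delta_s+\frac{e^{\phi_t}}{Z_t}\Big).
\tag{1}
$$

Fix $s_1,\dots,s_n\in(0,t)$ and set

$$
V=(Z_t,\;Z_{s_1},\Delta_{s_1},\;\dots,\;Z_{s_n},\Delta_{s_n}).
$$

It suffices to prove that

$$
(B_t,V)\overset d=(-B_t,V).
\tag{2}
$$

Indeed, (1) and (2) show that $(\mathcal T(B),B)$ and $(B,\mathcal T(B))$ have the same finite-dimensional distributions on $(0,t)$, and both processes are continuous on $[0,t]$.

The pair $(B_t,V)$ takes values in $O=\mathbb R\times(0,\infty)^{2n+1}$. We write $(x,v)$ for a point of $O$, and $z$ for the first coordinate of $v$.

### Step 2. Integrate by parts in the direction $A$

Write $DG(\phi)$ for $D_hG(\phi)$ evaluated at $h=A(\phi)$. The operator $D$ obeys the chain rule, and

$$
D\phi_s=A_s,\qquad DA_s=\int_0^s 2A_r\,e^{2\phi_r}\,dr=A_s^2 .
$$

Hence $DZ_s=0$ and $D(1/A_s)=-1$ for $0<s\le t$. In particular, $DV=0$.

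Let $g\in C_c^\infty(O)$ and

$$
G(\phi)=\frac{g(\phi_t,V)}{A_t},\qquad\text{so that}\qquad DG=(\partial_xg-g)(\phi_t,V).
$$

We check that $G$ is bounded and regular. Since $A_t=e^{\phi_t}Z_t$, it is a smooth compactly supported function of $\phi_t$ and the logarithms of the coordinates of $V$. Since $\Delta_s=(A_t-A_s)/(A_sA_t)$, these logarithms are linear combinations of functionals $\phi_s$ and $\log\int_a^b e^{2\phi_r}dr$ with $a<b$. Such functionals are regular, with $K=1$ and $K=2$ respectively.

Apply the Lemma with the square-integrable process $u_s=e^{2B_s}$, for which $U=A$. By Itô's formula,

$$
\int_0^t e^{2B_s}\,dB_s=\frac{e^{2B_t}-1}{2}-A_t=A_t\Big(\frac{\sinh B_t}{Z_t}-1\Big).
$$

The Lemma therefore reads

$$
\mathbb E\big[(\partial_xg-g)(B_t,V)\big]=\mathbb E\Big[g(B_t,V)\Big(\frac{\sinh B_t}{Z_t}-1\Big)\Big].
$$

Cancelling the common term, we obtain

$$
\mathbb E\Big[\partial_xg(B_t,V)-\frac{\sinh B_t}{Z_t}\,g(B_t,V)\Big]=0
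\qquad\text{for all } g\in C_c^\infty(O).
\tag{3}
$$

### Step 3. Choose the test function

Let $f\in C_c^\infty(O)$ be supported in $[-R,R]\times L$, with $L\subset(0,\infty)^{2n+1}$ compact. Put $k(x,v)=f(x,v)-f(-x,v)$ and

$$
g(x,v)=e^{(\cosh x)/z}\int_{-\infty}^x e^{-(\cosh y)/z}\,k(y,v)\,dy .
\tag{4}
$$

The integrand is odd in $y$, so its integral over $\mathbb R$ vanishes. Thus the smooth function $g$ is also supported in $[-R,R]\times L$. Differentiating (4) gives

$$
\partial_xg-\frac{\sinh x}{z}\,g=k.
$$

By (3), $\mathbb E\,k(B_t,V)=0$, that is, $\mathbb Ef(B_t,V)=\mathbb Ef(-B_t,V)$. Since $f$ was arbitrary, this proves (2) and the Theorem. ∎

## 3. Consequences

Nothing in this section is needed for the proof above.

**The reciprocal form** ([1, Theorem 1.1′]). With $\Delta_t=0$, we have $1/A_s=\Delta_s+e^{-B_t}/Z_t$ for $0<s\le t$. So (2) gives directly

$$
\Big(\frac1{A_s}+\frac{e^{2B_t}-1}{A_t}\Big)_{0<s\le t}\overset d=\Big(\frac1{A_s}\Big)_{0<s\le t}.
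$$

**Opposite drifts** ([1, Corollary 1.1]). Let $\mu\in\mathbb R$ and $B^{(\mu)}_s=B_s+\mu s$. Since $\mathcal T(B)(t)=-B_t$, the Theorem gives, for measurable $F\ge0$,

$$
\mathbb E\big[F(\mathcal T(B),B)\,e^{-\mu B_t}\big]=\mathbb E\big[F(B,\mathcal T(B))\,e^{\mu B_t}\big].
$$

As in [1], multiply by $e^{-\mu^2t/2}$ and use the Cameron–Martin formula to get

$$
\big(\mathcal T(B^{(-\mu)}),B^{(-\mu)}\big)\overset d=\big(B^{(\mu)},\mathcal T(B^{(\mu)})\big).
$$

**The Matsumoto–Yor law (MY).** Let $p_z$ be the probability density proportional to $e^{-(\cosh x)/z}$. For a bounded measurable function $f$ on $O$, write $\bar f(v)=\int f(x,v)p_z(x)\,dx$.

Step 3 used the oddness of $k$ only to get $\bar k=0$. So $\mathbb E\,k(B_t,V)=0$ for every $k\in C_c^\infty(O)$ with $\bar k=0$. Take

$$
k(x,v)=f(x,v)\,\bar\chi(v)-\chi(x)\,\bar f(v),
$$

where $f\in C_c^\infty(O)$ and $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$. Letting $\chi\to1$ pointwise, dominated convergence gives

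$$
\mathbb Ef(B_t,V)=\mathbb E\bar f(V).
$$

Hence $B_t$ has conditional density $p_{Z_t}$ given $V$, and therefore also given $(Z_t,Z_{s_1},\dots,Z_{s_n})$. The times $s_j$ are arbitrary, so the monotone class theorem yields (MY).

## References

1. Y. Hariya, *Invariance of Brownian motion associated with exponential functionals*, arXiv:2203.08706.
2. Y. Hariya, *Extensions of Bougerol's identity in law and the associated anticipative path transformations*, arXiv:2104.01803.
3. Y. Hariya, *A Girsanov-type formula for a class of anticipative transforms of Brownian motion associated with exponential functionals*, arXiv:2211.12755.
4. H. Matsumoto and M. Yor, *An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals. I. A time-inversion approach*, Nagoya Math. J. 159 (2000), 125–166.
5. H. Matsumoto and M. Yor, *An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals. II. The role of the generalized inverse Gaussian laws*, Nagoya Math. J. 162 (2001), 65–86.
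6. C. Donati-Martin, H. Matsumoto and M. Yor, *Some absolute continuity relationships for certain anticipative transformations of geometric Brownian motions*, Publ. RIMS 37 (2001), 295–326.
7. N. O'Connell, *Directed polymers and the quantum Toda lattice*, Ann. Probab. 40 (2012), 437–458.
8. V. Rapenne and C. Sabot, *A continuous random operator associated with the Vertex Reinforced Jump Process on the circle and the real line*, arXiv:2308.01120.
9. C. Herent, *A discrete-time Matsumoto–Yor theorem*, arXiv:2409.01044.
10. R. Bauerschmidt, I. Losev and P. Wildemann, *Probabilistic definition of the Schwarzian field theory*, arXiv:2406.17068.
11. I. Corwin, Y. Gu and E. Sorensen, *Periodic Pitman transforms and jointly invariant measures*, arXiv:2409.03613.
12. J.-M. Bismut, *Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions*, Z. Wahrsch. Verw. Gebiete 56 (1981), 469–505.
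13. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
14. A. E. Koudou and C. Ley, *Characterizations of GIG laws: a survey complemented with two new results*, arXiv:1312.7142.
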